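\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aq}{/\!\!/}
\newcommand{\qa}{\backslash\!\!\backslash}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}

\begin{document}

\title[Double coset varieties]{Double coset varieties that are affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=F\qa G\aq H$ be the double coset variety of two reductive subgroups of a complex reductive group, and let $B$ be the double coset space of the corresponding compact groups. We show that $X$ is an affine space exactly when $B$ is contractible and has only principal orbits in its interior. We also show that $X$ is smooth as soon as it is a topological manifold, and is an affine space as soon as it is homeomorphic to one. The proofs rest on the fact that the gradient flow of the logarithm of the discriminant acts on $X$ by algebraic automorphisms. When $G$ is simple, $F$ is a maximal torus and $H$ is connected we list all the cases, proving a conjecture of Anisimov and Panyushev.
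\end{abstract}

\maketitle

\section{Introduction}

A number of classical theorems say that a ring of invariant functions on an algebraic group is a polynomial ring. This holds for the class functions on a simply connected semisimple group \cite{St1}, for the multiplicative invariants of a Weyl group acting on its weight lattice \cite{St2,Fa}, for the bi-invariant functions of a simply connected symmetric pair \cite{Ri}, and for the invariants of two unimodular $2\times2$ matrices \cite{Vo}. Each of these is the coordinate ring of a double coset variety.

In this article we give a necessary and sufficient condition for a double coset variety of reductive groups to be an affine space. The question was posed by Anisimov \cite{An}, who credits it to Arzhantsev. Our condition is geometric, and its proof uses no classification.

Let $G$ be a complex reductive group and let $F,H\subset G$ be reductive subgroups. The groups may be disconnected, but we assume that $G/H$ is connected. The \emph{double coset variety} is
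\[
X=F\qa G\aq H=\mathrm{Spec}\ \C[G]^{F\times H}.
\]
It depends only on the conjugacy classes of $F$ and $H$. So we may fix a maximal compact subgroup $U\subset G$ such that $K=F\cap U$ and $L=H\cap U$ are maximal compact in $F$ and $H$. Let $B=K\backslash U/L$ be the orbit space of $K$ on $U/L$. It is stratified by orbit types. Its \emph{boundary} $\partial B$ is the closure of the union of the strata of codimension one.

In Section \ref{dcv} we describe the closed orbits and local models of $X$ in terms of $B$, and give examples. Smoothness of $X$ has been studied for special triples. Helminck and Schwarz \cite{HS} treat the fixed groups of two commuting involutions. The character varieties of a free group of rank $r$ are also double coset varieties. Florentino and Lawton \cite{FL2} determined, for $\SL_n$ and $\GL_n$, which of them are smooth and which are topological manifolds, and Gu\'erin, Lawton and Ramras \cite{GLR} extended this to connected reductive groups when $r\geq3$. Our first main theorem applies to all triples.

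\begin{thm}\label{theorem1}
The following are equivalent:
\begin{enumerate}
\item $X$ is smooth;
\item $X$ is a topological manifold;
\item every non-principal orbit in $B$ lies in $\partial B$.
\end{enumerate}
\end{thm}

Section \ref{singularities} is devoted to the proof. The equivalence of (1) and (2) is not a general property of quotients by reductive groups. In Section \ref{remarks} we exhibit a six-dimensional representation whose quotient is singular and homeomorphic to $\C^3$.

The quotient of a representation is a cone, so it is an affine space once it is smooth. A double coset variety has no evident grading, and Theorem \ref{theorem1} says nothing about its global shape. Our second main theorem supplies this.

\begin{thm}\label{theorem2}
The following are equivalent:
\begin{enumerate}
\item $X$ is isomorphic to an affine space;
\item $X$ is homeomorphic to a Euclidean space;
\item $B$ is contractible, and every non-principal orbit lies in $\partial B$.
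\end{enumerate}
\end{thm}

In fact we describe every smooth $X$, by an algebraic counterpart of the Soul Theorem of Cheeger and Gromoll \cite{CG}.

\begin{thm}\label{soul}
Suppose $X$ is smooth. Then $X$ is the total space of an algebraic vector bundle over a smooth closed subvariety $X_0$. The set $S=X_0\cap B$ is a closed manifold and a deformation retract of $B$. Moreover $\dim_\C X_0=\dim_\R S$, and this number is at most the dimension of every stratum of $B$.
\end{thm}

Consequently, if $B$ has a stratum of dimension zero, then $X$ is either singular or an affine space. This happens when $F$ and $H$ both have maximal rank, and when $F=H$ has finite index in its normalizer (Corollary \ref{dichotomy}).

Anisimov \cite{An} answered his question when $G$ is classical, $F=T$ is a maximal torus, and $H$ is connected and spherical, by going through Kr\"amer's list. He found that $X$ is then an affine space if and only if it is smooth at the identity coset. Following an observation of Panyushev, he conjectured that for every simple $G$ and connected spherical reductive $H$, the variety $T\qa G\aq H$ can be an affine space only if $G/H$ has rank one \cite[Conjecture 1]{An}. He also asked for a priori proofs of both statements. We prove both, without assuming that $H$ is spherical.

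\begin{thm}\label{torus}
Let $G$ be connected and simple, let $H$ be a connected reductive subgroup with $1\neq H\neq G$, and let $T$ be a maximal torus of $G$ containing a maximal torus of $H$. The following are equivalent:
\begin{enumerate}
\item $T\qa G\aq H$ is an affine space;
\item $T\qa G\aq H$ is smooth at the image of the identity;
\item $(\mathfrak g,\mathfrak h)$ is isomorphic to $(\mathfrak{sl}_{n+1},\mathfrak{gl}_n)$ or $(\so_{n+1},\so_n)$ for some $n$.
\end{enumerate}
In these cases $G/H$ has rank one.
\end{thm}

Theorems \ref{theorem2}, \ref{soul} and \ref{torus} are proved in Section \ref{global}. The main tool for Theorems \ref{theorem1}--\ref{soul} is an invariant function $\delta\geq0$ on $U/L$ that vanishes exactly over $\partial B$. The vector field $\nabla\log\delta$ has poles, but it induces a regular vector field on $X$, and this field integrates to algebraic automorphisms. They carry the boundary of $B$ into the interior, which proves smoothness. As time tends to infinity they contract $X$ onto $X_0$, which produces the missing grading.

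\section{Double Coset Varieties}\label{dcv}

Put $M=U/L$ and $Z=G/H$, and let $\pi:Z\to X=Z\aq F$ be the quotient map. The variety $Z$ is smooth, irreducible and affine, so $X$ is irreducible and normal. The manifold $M$ is Zariski dense in $Z$, and $\C[Z]=\R[M]\otimes\C$, where $\R[M]$ is the algebra of real $U$-finite functions. Let $A=\R[M]^K$. Then $\C[X]=A\otimes\C$, so $X$ is defined over $\R$. Since $A$ separates $K$-orbits, we regard $B=\pi(M)$ as a subset of $X(\R)$.

Fix an $\mathrm{Ad}(U)$-invariant inner product on $\fu$, and give $M$ the quotient metric. It has nonnegative sectional curvature. If $Y_1,Y_2,\dots$ is an orthonormal basis of $\fu$, viewed as vector fields, then
\begin{equation}\label{gradient}
\nabla a=\sum_j(Y_ja)Y_j,\qquad \langle\nabla a,\nabla b\rangle=\sum_j(Y_ja)(Y_jb).
\end{equation}
Thus for $a\in A$, the gradient $\nabla a$ extends to an $F$-invariant algebraic vector field on $Z$.

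The normal space at $x\in M$ to the orbit $Kx$ is $N_x=(\fk+\fu_x)^\perp\subset\fu$, where $\fu_x$ is the isotropy algebra. The adjoint action of $K_x$ on $N_x$ is the \emph{slice representation} at $x$. For $Y\in N_x$, let $K_{x,Y}$ be the stabilizer of $Y$ in $K_x$. The curve $t\mapsto e^{tY}x$ is a geodesic, and $Y\in N_{e^{tY}x}$ for all real $t$.

We also need the \emph{linear case}. Here $K$ is any compact Lie group, $M$ is a real orthogonal representation, $F=K_\C$ and $Z=M\otimes\C$. We use the same letters $A,B,X,\pi$ in this case. Equation \eqref{gradient} then holds with the $Y_j$ replaced by partial derivatives.

\subsection{Closed Orbits}

If $y\in Z$ has a closed $F$-orbit, its slice representation is the $F_y$-module $T_yZ/T_y(Fy)$. The next lemma is a version of Kempf--Ness theory \cite{KN}. It shows that all these modules come from $M$.

\begin{lem}\label{closed}
Let $x\in M$ and $Y\in N_x$, and put $y=e^{iY}x$.
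\begin{enumerate}
\item[(a)] The orbit $Fy$ is closed and $F_y=(K_{x,Y})_\C$. Every closed $F$-orbit in $Z$ contains a point of this form.
\item[(b)] For all small real $t\neq0$, the slice representation at $y$ is the complexification of the one at $e^{tY}x\in M$.
\end{enumerate}
\end{lem}

\begin{proof}
The symmetric space $G/U=\exp(i\fu)\,o$ is a Hadamard manifold. To $z=gH$ attach the complete totally geodesic submanifold $C_z=gHo$, and put $\psi(z)=d(o,C_z)$. We have $o\in C_x$ if and only if $x\in M$, and then $C_x=\exp(i\fu_x)\,o$. Let $e^{iY}o$ be the point of $C_z$ nearest to $o$. Then $z=e^{iY}x$ with $x\in M$ and $Y\perp\fu_x$. Conversely, for every such pair $\psi(e^{iY}x)=|Y|$. In particular the continuous function $\psi$ is proper.

Let $y=e^{iY}x$ with $Y\perp\fu_x$. For $Q\in\fk$ the function
\[
q(t)=\psi(e^{-itQ}y)^2=d(e^{itQ}o,C_y)^2
\]
is convex and real analytic, and $q'(0)=-2\langle Q,Y\rangle$. On a closed orbit $\psi$ attains its minimum, and there $Y\perp\fk$. So every closed orbit contains a point of the stated form.

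Now let $Y\in N_x$, so that $q'(0)=0$. Suppose first that $q$ is constant. Then the geodesic $e^{itQ}o$ and its projection to $C_y$ bound a flat strip, possibly degenerate, containing the segment from $o$ to $e^{iY}o$. Flatness gives $[Q,Y]=0$. The second edge of the strip is then $e^{iY}e^{itQ}o$. It lies in $C_y=e^{iY}C_x$, so $Q\in\fu_x$. Thus $Q$ lies in the Lie algebra of $K_{x,Y}$, and $e^{itQ}$ fixes $y$. If instead $q$ is not constant, then $q(t)>q(0)$ for $t\neq0$, and $q$ is unbounded on both half-lines.

If $Fy$ were not closed, the Hilbert--Mumford criterion \cite{Bi} would give $Q\in\fk$ such that $e^{itQ}y$ converges to a point outside $Fy$. Both alternatives exclude this. Next let $f=e^{iQ}k\in F_y$, with $Q\in\fk$ and $k\in K$. Since $f$ preserves $C_y$, we have $q(1)=q(0)$. So $q$ is constant, and $e^{iQ}\in(K_{x,Y})_\C$. Then $k$ fixes $y$ and $o$, so it fixes $e^{iY}o$, hence $Y$, and hence $x$. This proves (a).

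By the differentiable slice theorem, the stabilizer of $e^{tY}x$ in $K$ is $K_{x,Y}$ for small $t\neq0$. By (a) its stabilizer in $F$ is $F_y$. The reductive group $F_y$ fixes every point of the connected curve $\{e^{\zeta Y}x:\zeta\in\C\}$, so its representations on the tangent spaces of $Z$ along this curve are isomorphic. Removing the summand $\mathfrak f/\mathfrak f_y$ gives (b).
\end{proof}

\begin{rem}\label{linear}
The lemma holds in the linear case, with $e^{iY}x$ and $e^{tY}x$ replaced by $v+iw$ and $v+tw$, where $w\perp\fk v$. Part (a) is then the Kempf--Ness theorem, and (b) has the same proof. See also \cite[\S5]{Sch}.
\end{rem}

\subsection{Luna Slices and the Boundary}

We use Luna's slice theorem \cite{Lu} in the following form. Let $Fy$ be closed, with slice representation $N$. Then the analytic germ of $X$ at $\pi(y)$ is isomorphic to the germ of $N\aq F_y$ at the origin, and corresponding points have isomorphic slice representations. Moreover, $X$ has a finite stratification by the type of the slice representation. In the local model, the stratum of $\pi(y)$ is the fixed subspace $N^{F_y}$.

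\begin{defn}
Write $N=N^{F_y}\oplus N'$ as an $F_y$-module. The point $\pi(y)$ is \emph{principal} if $N'=0$, and is a \emph{wall point} if $\dim N'\aq F_y=1$. Let $X^{np}$ be the closed subvariety of non-principal points, and let $D$ be the union of its components of codimension one.
\end{defn}

By Lemma \ref{closed}, $N'$ is the complexification of a real representation $W$ of a compact group. The number $\dim N'\aq F_y$ is the cohomogeneity of $W$. So at a wall point the group is transitive on the unit sphere of $W$. The principal points of $B$ are the principal orbits, and the wall points of $B$ form its strata of codimension one.

\begin{lem}\label{strata}
The following hold, also in the linear case.
\begin{enumerate}
\item[(a)] At a general point of a component of $X^{np}$ of codimension $m$, the representation $W$ has cohomogeneity $m$ and all its non-zero vectors are principal.
\item[(b)] $D$ is the closure of the set of wall points, and $D\cap B=\partial B$.
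\item[(c)] $X$ is smooth at principal points, and $\pi:M\to X(\R)$ is a submersion along principal orbits.
\end{enumerate}
\end{lem}

\begin{proof}
Near a general point of a component, $X^{np}$ is a single stratum. So in the local model all points off $N^{F_y}$ are principal, which gives (a). In particular the general points of $D$ are wall points. Conversely, at a wall point all non-zero vectors of $W$ are principal. By Remark \ref{linear}, the non-principal locus of the local model is then the divisor $N^{F_y}$. Hence $D$ is the closure of the set of wall points, and $\partial B\subset D$.

Let $x\in M$ with $\pi(x)\in D$. Then $(N_x\otimes\C)\aq F_x$ has a wall point. By Remark \ref{linear} so does $N_x/K_x$, and by scaling it has wall points arbitrarily near the origin. Thus $\pi(x)\in\partial B$, proving (b).

At a principal point the slice theorem shows that $X$ is smooth and that $\pi$ is a smooth morphism. Since $\pi$ is defined over $\R$, (c) follows.
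\end{proof}

\subsection{Examples}

For a connected reductive group $G_1$, the quotient $G_1^r\aq G_1$ by simultaneous conjugation equals $G_1\qa G_1^{r+1}\aq G_1$. The quotient of a torus $T$ by a finite group $\Gamma$ of automorphisms equals $\Gamma\qa(T\rtimes\Gamma)\aq\Gamma$. Table \ref{examples} lists some conjugation quotients; see \cite{FL1} for the second and last rows. The third and fourth rows show that neither half of condition (3) in Theorem \ref{theorem2} can be dropped.

\begin{table}[ht]
\begin{tabular}{l|l|l|l}
Quotient & $B$ & Non-principal orbits & $X$\\
\hline
$\SL_n\aq\SL_n$ & simplex & $\partial B$ & $\C^{n-1}$\\
$\SL_2^2\aq\SL_2$ & $3$-ball & $\partial B$ & $\C^3$\\
$\GL_2\aq\GL_2$ & M\"obius band & $\partial B$ & $\C\times\C^*$\\
$\mathsf{PGL}_3\aq\mathsf{PGL}_3$ & disc & $\partial B$ and one point & singular\\
$\SL_2^3\aq\SL_2$ & $S^6$ & codimension $3$ & singular\\
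\end{tabular}
\caption{Some double coset varieties.}\label{examples}
\end{table}

\section{Singularities}\label{singularities}

\subsection{The Discriminant}

The two lemmas of this subsection hold for double coset varieties and in the linear case.

\begin{lem}\label{delta}
There is $\delta\in A$, nonnegative on $M$, whose zero set in $X$ is $D$. In the linear case $\delta$ can be taken homogeneous.
\end{lem}

\begin{proof}
On the smooth locus $X^{sm}$ the reduced divisor $D$ is Cartier. Let $E$ be the closure in $Z$ of its pull-back to $\pi^{-1}(X^{sm})$. This divisor is invariant under $F$ and under complex conjugation.

Let $\widetilde U$ be a finite cover of the identity component of $U$ that is the product of a torus and a simply connected group. Its complexification $\widetilde G$ acts transitively on $Z$. The ring $\C[\widetilde G]$ is factorial, and its units are the scalar multiples of characters \cite{KKLV}. Characters have modulus one on $\widetilde U$. Therefore a regular function that is nonnegative on $\widetilde U$ is determined by its divisor up to a positive constant.

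Let $h\in\C[\widetilde G]$ define the pull-back of $E$, and put $\delta=h\bar h$, where $\bar h$ is the regular function conjugate to $h$ on $\widetilde U$. The stabilizer in $\widetilde U$ of the base point of $M$, acting by right translations, multiplies $\delta$ by a positive character. Since this group is compact, the character is trivial. So $\delta$ descends to a nonnegative element of $\R[M]$ with divisor $2E$. For the same reason $\delta$ is $K$-invariant. In the linear case we take for $h$ a polynomial defining $E$. It is homogeneous because $E$ is a cone, and $\delta=h\bar h$ is invariant as before.

Since $\pi$ is surjective, the zero set of $\delta$ in $X$ is the image of the support of $E$. This closed set contains $D\cap X^{sm}$ and is contained in $D$. As $X$ is normal, it equals $D$.
\end{proof}

For representations whose invariants are already known to form a polynomial ring, the divisibility in the next lemma is the boundary equation of Sartori and Talamini \cite{ST}.

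\begin{lem}\label{xi}
The formula $\xi(a)=\langle\nabla\delta,\nabla a\rangle/\delta$ defines a derivation of $A$.
\end{lem}

\begin{proof}
We must show that $(\nabla a)(\delta)/\delta$ is regular on $X$ for $a\in A$. By normality it is enough to check this at a general point $p$ of each component of $D$. Let $y$ lie on the closed orbit over $p$. The invariant vector field $\nabla a$ is tangent to the smooth subvariety $Z^{F_y}$. By the slice theorem, $\pi$ maps a neighborhood of $y$ in $Z^{F_y}$ into the stratum of $p$, which is open in $D$. Hence the vector field induced by $\nabla a$ on $X$ is tangent to $D$ near $p$. Locally $\delta$ is a unit times a power of a reduced equation of $D$. So $(\nabla a)(\delta)$ is divisible by $\delta$ near $p$.
\end{proof}

On the open set $M^\circ=\{x\in M:\delta(x)>0\}$, the derivation $\xi$ is differentiation along $\nabla\log\delta$. By Lemma \ref{strata}(b), the image of $M^\circ$ in $B$ is $B^\circ=B-\partial B$.

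\subsection{Smooth Local Models}

\begin{prop}\label{smoothmodel}
In the linear case, suppose that every non-principal orbit lies in $\partial B$. Then $X$ is smooth at $\pi(0)$.
\end{prop}

\begin{proof}
If $\partial B$ is empty then $0$ is principal, and there is nothing to prove. Otherwise $\delta$ has degree $d>0$. The derivation $\xi$ lowers degrees by $2$, so it is locally nilpotent. Hence $e^{t\xi}$ defines an automorphism $\Phi_t$ of $X$ for each $t$.

Let $w$ be a point at which $\delta$ attains its maximum on the unit sphere. Then $\delta(w)>0$, so $w$ is principal. The vector $\nabla\delta(w)$ is a multiple of $w$, so Euler's identity gives $\nabla\log\delta(sw)=(d/s)w$ for $s>0$. Therefore
\[
c(t)=\sqrt{2dt}\;w,\qquad t>0,
\]
is an integral curve of $\nabla\log\delta$. For $a\in A$, the $k$-th derivative of $a(c(t))$ is $(\xi^ka)(c(t))$. So $a(c(t))$ is a polynomial in $t$, and letting $t\to0$ in its derivatives gives $a(c(t))=(e^{t\xi}a)(0)$.

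Thus the automorphism $\Phi_1$ takes $\pi(0)$ to the principal point $\pi(c(1))$, at which $X$ is smooth.
\end{proof}

For a finite real reflection group this recovers Chevalley's theorem.

\subsection{Topologically Singular Local Models}

As in \cite{BC,FL2,GLR}, we test the manifold property on the slice at a general point of the locus in question. Lemma \ref{strata}(a) tells us which slices to examine.

\begin{prop}\label{singularmodel}
Let $W$ be a real representation of a compact Lie group $J$, of cohomogeneity $m\geq2$. Suppose that $W^J=0$ and that all non-zero vectors are principal. Put $\mathcal C=(W\otimes\C)\aq J_\C$. Then for every $k\geq0$, the origin of $\C^k\times\mathcal C$ has no Euclidean neighborhood.
\end{prop}

\begin{proof}
By Remark \ref{linear} the cone $\mathcal C$ is smooth away from its vertex. So its link $\Lambda=(\mathcal C-\{0\})/\R_{>0}$ is a closed manifold of dimension $2m-1$. The local homology of $\C^k\times\mathcal C$ at the origin is the reduced homology of $\Lambda$, shifted by $2k+1$. It therefore suffices to show that $\Lambda$ is not an integral homology sphere.

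Let $P$ be a principal isotropy group and let $\Gamma=N_J(P)/P$. By the Luna--Richardson theorem \cite{LR}, restriction is an isomorphism $\R[W]^J\cong\R[W^P]^\Gamma$. Every non-zero vector of $W^P$ has stabilizer exactly $P$. So we may replace $(J,W)$ by $(\Gamma,W^P)$, and assume that $\Gamma$ acts freely on $W-\{0\}$. There are no linear invariants, so $\Gamma\neq1$.

Suppose $\Gamma$ contains an involution. It has no non-zero fixed vector, so it acts as $-1$. Then all homogeneous invariants have even degree, and $\mathcal C(\R)$ contains $\pi(iW)$ as well as $\pi(W)$. The set $\pi(W-\{0\})$ is closed in $\mathcal C(\R)-\{0\}$ because $\pi|_W$ is proper, and it is open by Lemma \ref{strata}(c). It misses $\pi(iW-\{0\})$, where the invariant quadratic form is negative. So the fixed set of complex conjugation on $\Lambda$ is a disconnected closed manifold of dimension $m-1\geq1$. It does not have the mod $2$ homology of a sphere. By Smith theory \cite[Chapter III]{Bre}, neither does $\Lambda$.

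If $\Gamma$ contains no involution, it is finite of odd order. Then $\dim W=m$, and $\Gamma$ acts freely on $S^{m-1}$ preserving orientation. The Gysin sequence gives $H^m(\Gamma;\Z)=\Z/|\Gamma|$. The group also acts freely on the unit sphere of $W\otimes\C$, and $\Lambda=S^{2m-1}/\Gamma$. Since $0<m\leq2m-2$, we conclude that $H^m(\Lambda;\Z)=H^m(\Gamma;\Z)\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem1}}

Clearly (1) implies (2). Assume (2). By Lemma \ref{strata}(a) and Proposition \ref{singularmodel}, $X^{np}$ has no component of codimension at least $2$. So $X^{np}=D$, and (3) follows from Lemma \ref{strata}(b).

Assume (3), and let $x\in M$. By the differentiable slice theorem, the non-principal orbits of $N_x/K_x$ near the origin lie in its boundary. By scaling, they all do. Proposition \ref{smoothmodel} shows that $(N_x\otimes\C)\aq F_x$ is smooth at the origin. By Lemma \ref{closed}, every local model of $X$ is of this form. So $X$ is smooth. \qed

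\subsection{Remarks about Other Quotients}\label{remarks}

The proof used that the slice representations are complexifications of real ones. Without this, the first two conditions are not equivalent in either main theorem.

\begin{prop}
Let $G_1=\{g\in\GL_2:\det g=\pm1\}$ act on $V=\C^2\oplus S^3\C^2$. Then $V\aq G_1$ is singular and homeomorphic to $\C^3$.
\end{prop}

\begin{proof}
The algebra $\C[V]^{\SL_2}$ is the algebra of covariants of the binary cubic \cite{GY}. It is generated by the cubic $c$, its Hessian $h$, their Jacobian $j$, and the discriminant $\Delta$. Suitably normalized, they satisfy the single relation $j^2+4h^3=\Delta c^2$. Their degrees in the two summands of $V$ are $(3,1)$, $(2,2)$, $(3,3)$ and $(0,4)$.

The group $G_1$ is generated by $\SL_2$ and the scalar matrix $i$, which acts on the summands by $i$ and $i^3$. It sends $c$ to $-c$ and fixes $h,j,\Delta$. Putting $e=c^2$, we get
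\[
V\aq G_1=\{j^2+4h^3=\Delta e\}\subset\C^4.
\]
This is the weighted homogeneous hypersurface $z_0^3+z_1^2+z_2^2+z_3^2=0$. Brieskorn \cite{Bri} proved that its link is homeomorphic to $S^5$.
\end{proof}

\section{Global Structure and Classification of Affine Space Cases}\label{global}

We return to $M=U/L$. The derivation $\xi$ need no longer be locally nilpotent, but it can still be integrated.

\subsection{The Contraction}

In this subsection $X$ may be singular.

\begin{lem}\label{finite}
The algebra $A$ is a union of finite-dimensional $\xi$-stable subspaces.
\end{lem}

\begin{proof}
Embed $Z$ equivariantly as a closed subvariety of a $G$-module $V$. Let $\overline Z$ be the normalization of its closure in $\mathbb P(V\oplus\C)$, and let $\Theta$ be the pull-back of the hyperplane at infinity. The identity component of $G$ preserves each prime divisor $E$ in $\overline Z-Z$. So the fields $Y_j$ are tangent to $E$, and $\mathrm{ord}_E(Y_jf)\geq\mathrm{ord}_E(f)$ for every rational function $f$. By \eqref{gradient},
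\[
\xi(a)=\sum_j\frac{Y_j\delta}{\delta}\,Y_ja,
\]
so $\mathrm{ord}_E\,\xi(a)\geq\mathrm{ord}_E\,a$. Hence $\xi$ preserves the finite-dimensional spaces $A\cap H^0(\overline Z,\mathcal O(k\Theta))$, whose union is $A$.
\end{proof}

Thus $e^{t\xi}$ defines a one-parameter group of automorphisms $\Phi_t$ of $X$. Let $\C[X]=\bigoplus_\lambda\C[X]_\lambda$ be the decomposition into generalized eigenspaces of $\xi$. Since $\xi$ is a derivation, $\C[X]_\lambda\,\C[X]_\mu\subset\C[X]_{\lambda+\mu}$.

\begin{lem}\label{spectrum}
Every non-zero eigenvalue of $\xi$ has negative real part, and $\C[X]_0=\ker\xi$.
\end{lem}

\begin{proof}
Let $\varphi_t$ be the flow of $\nabla\log\delta$ on $M^\circ$. It does not decrease $\delta$, so each trajectory stays in a compact subset of $M^\circ$ and exists for all $t\geq0$. By the theorem of \L ojasiewicz on analytic gradient flows \cite{Lo}, each trajectory converges to a critical point of $\delta$.

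By Lemma \ref{finite} and uniqueness for linear differential equations, $e^{t\xi}a=a\circ\varphi_t$ on $M^\circ$ for all $a\in\C[X]$ and $t\geq0$. So $e^{t\xi}a$ converges pointwise on $M^\circ$ as $t\to\infty$. This set is Zariski dense, so $e^{t\xi}$ converges on each finite-dimensional $\xi$-stable subspace. The lemma now follows from the Jordan normal form.
\end{proof}

It follows that $I=\bigoplus_{\lambda\neq0}\C[X]_\lambda$ is an ideal, with quotient $\ker\xi$. Let $X_0\subset X$ be the irreducible subvariety that it defines. Let $\rho:X\to X_0$ be the retraction given by the inclusion $\ker\xi\subset\C[X]$. Both are defined over $\R$. The maps $\Phi_t$ fix $X_0$ pointwise. As $t\to\infty$ they converge to $\rho$, locally uniformly and with all derivatives.

\begin{lem}\label{maximum}
The set $S=X_0\cap B$ is the set on which $\delta|_B$ attains its maximum. It lies in $B^\circ$ and is a deformation retract of $B$.
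\end{lem}

\begin{proof}
For $t\geq0$ the map $\Phi_t$ sends $B^\circ$ into itself, and hence sends its closure $B$ into itself. So $(\Phi_t)_{0\leq t\leq\infty}$ is a deformation retraction of $B$ onto $S$.

The set $\rho(B^\circ)$ is Zariski dense in $X_0$, and it consists of images of critical points of $\delta$ on $M$. Since $\delta$ has finitely many critical values and $X_0$ is irreducible, $\delta$ is constant on $X_0$. We have $\delta\leq\delta\circ\rho$ on $B$, so this constant is the maximum of $\delta|_B$, which is positive. Conversely, a maximum point is critical. So it is fixed by the flow and lies in $X_0$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem2}}

\begin{prop}\label{bundle}
If $X$ is smooth, then $X_0$ is smooth, $\rho:X\to X_0$ is isomorphic to a vector bundle, and $S$ is a connected component of $X_0(\R)$. In particular $S$ is a closed manifold of dimension $\dim_\C X_0$.
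\end{prop}

\begin{proof}
A retract of a smooth variety is smooth. So $I/I^2$ is a projective module over $\ker\xi$, of rank $\dim X-\dim X_0$. Grade $\C[X]$ by $-\mathrm{Re}\,\lambda$. The degrees lie in a finitely generated submonoid of $\R_{\geq0}$, which is well ordered, and the part of degree zero is $\ker\xi$. Choose a graded $(\ker\xi)$-linear section of $I\to I/I^2$. It induces a homomorphism $\mathrm{Sym}_{\ker\xi}(I/I^2)\to\C[X]$, which is surjective by induction on the degree. Both rings are domains of the same dimension, so this is an isomorphism.

By Theorem \ref{theorem1} the points of $B^\circ$ are principal. So $B^\circ$ is open in $X(\R)$, by Lemma \ref{strata}(c). Hence $S=B^\circ\cap X_0(\R)$ is open in $X_0(\R)$. It is also compact and connected, being a retract of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
Clearly (1) implies (2). Each of (2) and (3) implies that $X$ is smooth, by Theorem \ref{theorem1}, so Proposition \ref{bundle} applies. We will use that a closed manifold with the mod $2$ homology of a point is a point.

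Assume (2). By Smith theory applied to complex conjugation, $X(\R)$ has the mod $2$ homology of a point. So does its retract $X_0(\R)$, which must then equal $S$. Thus $S$ is a point, and $B$ is contractible by Lemma \ref{maximum}. Together with Theorem \ref{theorem1} this gives (3).

Assume (3). Then $S$ is contractible, so it is a point. Hence $X_0$ is a point, and $X$ is a vector space.
\end{proof}

\subsection{Proof of Theorem \ref{soul}}

Assume that $X$ is smooth. Only the bound on $\dim S$ remains to be proved. The space $B^\circ$ of principal orbits is a Riemannian manifold, of nonnegative sectional curvature by O'Neill's formula.

\begin{lem}\label{concave}
The function $\log\delta$ is concave along the geodesics of $B^\circ$.
\end{lem}

\begin{proof}
Such a geodesic lifts to a curve $e^{tY}x$, with $x\in M^\circ$ and $Y\in N_x$. The function $g(\zeta)=\delta(e^{\zeta Y}x)$ is a finite sum of exponentials, and $g(0)\neq0$. We claim that its zeros are real.

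Let $\zeta=t+is$ with $s\neq0$, and apply Lemma \ref{closed} to the point $e^{tY}x$ and the vector $sY$. The orbit of $e^{\zeta Y}x$ is closed, and its slice representation is the complexification of the one at $e^{t'Y}x$, for all real $t'\neq t$ near $t$. The zeros of $g$ are isolated, so we may take $g(t')>0$. Then $e^{t'Y}x$ is principal. Hence $\pi(e^{\zeta Y}x)\notin D$, which proves the claim.

Let $t_j$ be the zeros of $g$, with multiplicity. Hadamard's factorization theorem gives $(\log g)''(0)=-\sum_jt_j^{-2}\leq0$.
\end{proof}

So the maximum set $S$ is totally geodesic in $B^\circ$. Also, the gradient flow of a concave function does not increase the lengths of tangent vectors. Hence neither does its limit $\rho:B^\circ\to S$. Thus $\rho$ plays the role of the Sharafutdinov retraction \cite{Sh}. The argument for the next lemma is Perelman's \cite{Pe}. We include it because $B^\circ$ need not be complete.

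\begin{lem}\label{submersion}
The map $\rho:B^\circ\to S$ is a Riemannian submersion near $S$.
\end{lem}

\begin{proof}
We may assume $0<\dim S<\dim B^\circ$. Choose $\ell>0$ with $2\ell$ less than the injectivity radius of $S$. Let $s(\tau)$ be a unit speed geodesic in $S$, and let $\nu(\tau)$ be a parallel unit normal field along it. By Rauch's second comparison theorem, the Jacobi field $\partial_\tau\exp(r\nu(\tau))$ has length at most $1$ for $0\leq r\leq r_0$. It is perpendicular to $\partial_r\exp(r\nu(\tau))$. By compactness, $r_0\in(0,\ell]$ can be chosen independently of $s$ and $\nu$.

For $r\leq r_0$, let $f(r)$ be the maximum of $d_S(s,\rho(\exp_sr\nu))$ over all $s\in S$ and unit normal vectors $\nu$ at $s$. Then $f(r)\leq r$. Suppose that $f(r)>0$ is attained at $(s_0,\nu_0)$, and put $p=\exp_{s_0}r\nu_0$. Extend the minimizing geodesic of $S$ from $\rho(p)$ to $s_0$ by a further length $\ell$, to a point $s_1$. Let $\nu_1$ be the parallel transport of $\nu_0$ to $s_1$. For $0<\epsilon\leq r$ put $p'=\exp_{s_1}(r-\epsilon)\nu_1$. The curve $\exp((r-\epsilon\tau/\ell)\nu(\tau))$, for $0\leq\tau\leq\ell$, joins $p$ to $p'$ and has length at most $\sqrt{\ell^2+\epsilon^2}$. Therefore
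\[
f(r)+\ell=d_S(\rho(p),s_1)\leq\sqrt{\ell^2+\epsilon^2}+f(r-\epsilon).
\]
So $f(r)\leq f(r-\epsilon)+\epsilon^2/(2\ell)$, and this also holds if $f(r)=0$. Applying it $n$ times with $\epsilon=r/n$ gives $f(r)\leq r^2/(2\ell n)$. Hence $f=0$.

Thus $\rho(\exp(r\nu(\tau)))=s(\tau)$. So at each point near $S$, every unit tangent vector of $S$ is the image under $d\rho$ of a vector of length at most $1$. Since $d\rho$ does not increase lengths, it is a Riemannian submersion there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{soul}]
By Lemma \ref{maximum} and Proposition \ref{bundle}, it remains to compare $k=\dim S$ with the dimensions of the strata. The stratum of $B$ through $\pi(x)$ has dimension $\dim N_x^{K_x}$.

Let $a,b\in A\cap\ker\xi$, so that $a=a\circ\rho$ and $b=b\circ\rho$. By Lemma \ref{submersion},
\[
\langle\nabla a,\nabla b\rangle=\langle\nabla a,\nabla b\rangle\circ\rho
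\]
near $S$. Both sides belong to $A$, so the equality holds everywhere. Given $x\in M$, choose $a_1,\dots,a_k\in A\cap\ker\xi$ that restrict to local coordinates on $S$ at $\rho(\pi(x))$. The Gram matrix of their gradients is invertible at that point, and hence at $x$. So the $\nabla a_j(x)$ are $k$ linearly independent vectors in $N_x^{K_x}$.
\end{proof}

\begin{cor}\label{dichotomy}
Suppose that $F$ and $H$ both have the same rank as $G$, or that $F=H$ has finite index in its normalizer. Then $X$ is either singular or an affine space.
\end{cor}

\begin{proof}
In the first case, conjugate so that $K\cap L$ contains a maximal torus of $U$. In both cases $K\cap L$ then has no non-zero fixed vector in $\fu/\fl$. So the identity coset is a stratum of dimension zero. If $X$ is smooth, Theorem \ref{soul} shows that $X_0$ is a point.
\end{proof}

\subsection{The Varieties $T\qa G\aq H$}

We finish by proving Theorem \ref{torus}.

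\begin{proof}[Proof of Theorem \ref{torus}]
Clearly (1) implies (2). Since $T$ contains the center and $H$ is connected, $X$ does not change under isogenies of $G$. So if (3) holds, we may take $M$ to be $\C\mathsf P^n$ or $S^n$ with its standard torus action. Then $B$ is a simplex or the suspension of a simplex, and the non-principal orbits form $\partial B$. So (1) follows from Theorem \ref{theorem2}. (These cases are also computed directly in \cite{An}.)

Assume (2). The group $T_H=T\cap H$ is a maximal torus of $H$. The $T$-orbit of the identity coset has the least possible dimension, so it is closed. Its slice representation is the $T_H$-module $N=\mathfrak g/(\mathfrak t+\mathfrak h)$. By the slice theorem, the graded algebra $\C[N]^{T_H}$ is a polynomial ring. The non-zero weights of $N$ are those of the self-dual module $\mathfrak g/\mathfrak h$. List them with multiplicity as $\pm\chi_1,\dots,\pm\chi_s$, with corresponding coordinates $z_i,w_i$.

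We claim that $\chi_1,\dots,\chi_s$ are linearly independent. Otherwise there is a non-constant invariant monomial divisible by none of the $z_iw_i$. Take one of least degree. It is irreducible in $\C[N]^{T_H}$, and so are the $z_iw_i$. Its product with the monomial obtained by exchanging $z$ and $w$ is a product of the $z_iw_i$. This contradicts unique factorization.

Choose compact forms $\fl\subset\fu$ of $\mathfrak h\subset\mathfrak g$, and decompose
\[
\fm=\fl^\perp=\fm_0\oplus\fm_1\oplus\dots\oplus\fm_q,
\]
where $\fm_0$ is a trivial $\fl$-module and the other summands are irreducible and non-trivial. Since $\fu$ is simple, $\fl$ acts faithfully on $\fm$. So $q\geq1$, and $\fl$ has rank $s$. Let $\fl_i$ be the image of $\fl$ in $\so(\fm_i)$. By independence of the weights, the ranks of the $\fl_i$ add up to $s$. A subalgebra of maximal rank in a product that maps onto each factor is the whole product. Hence $\fl=\fl_1\oplus\dots\oplus\fl_q$, and $\fl_i$ acts trivially on $\fm_j$ for $j\neq i$.

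Next we show that the zero weight space of $\fm_1$ has dimension at most one. Suppose it is non-zero. A non-trivial irreducible complex module with a zero weight has a pair of opposite roots among its weights. The non-zero weights of $\fm_1\otimes\C$ have multiplicity one, so this module cannot be a sum of two conjugate modules, and is therefore irreducible. By independence, its non-zero weights are all vertices of their convex hull. So they form one Weyl group orbit, which consists of the roots of one length in one simple factor. If two simple roots were in this orbit, it would contain two adjacent simple roots and their sum, contradicting independence. The zero weight space is spanned by the images of the weight spaces of the simple roots under the lowering operators. So it has dimension one.

It follows that $\fl_1$ has maximal rank in $\so(\fm_1)$. By the theorem of Borel and de Siebenthal \cite{BS}, it is a block sum of orthogonal and unitary algebras. As it acts irreducibly, it is either $\so(\fm_1)$ or the unitary algebra of a complex structure on $\fm_1$.

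Now we show that $\fm=\fm_1$. For $j\geq2$, both $\fl_1$ and $\fl_j$ act non-trivially on every irreducible summand of $\fm_1\otimes\fm_j$. No irreducible $\fl$-summand of $\fu$ has this property, so $[\fm_j,\fm_1]=0$. The space $\fm_0$ centralizes $\fl$, so its adjoint action preserves $\fm$ and $\fm_1=[\fl_1,\fm]$. Hence $\mathfrak n=\fm_1^\perp$ satisfies $[\mathfrak n,\fm_1]\subset\fm_1$. By invariance of the inner product, $\mathfrak n$ is a subalgebra. The kernel of $\mathfrak n\to\so(\fm_1)$ is a proper ideal of $\fu$, so it is zero. This gives $q=1$. It also gives $\fm_0=0$, because a subalgebra of maximal rank in $\so(\fm_1)$ contains its centralizer.

Suppose $\fl=\so(\fm)$, and let $n=\dim\fm$. Then $\fu$ is an algebra of Killing fields of dimension $n(n+1)/2$ on the $n$-manifold $M$. So $M$ has constant curvature. As $\fu$ is compact and simple, $(\fu,\fl)\cong(\so(n+1),\so(n))$.

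Suppose $\fl=\fu(n)$, with $\fm=\C^n$. An element of the center of $L$ acts on $\fm$ as $-1$, so $(\fu,\fl)$ is a symmetric pair. It has rank one, since $L$ is transitive on the unit sphere of $\fm$. By Cartan's list of the rank one symmetric spaces, it is $(\mathfrak{su}(n+1),\fu(n))$.

This proves (3). Both pairs are symmetric of rank one, which gives the last assertion.
\end{proof}

\end{document}
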